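# Self-consistent transfer operators without extra smoothness, and the size of the attractor of globally coupled tent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatolo's theorem on convergence to equilibrium at small coupling $\delta$ needs three nested spaces. We replace the third space by a Dini condition. With no extra regularity at all, we show that orbits still merge up to an error $e^{-c/\delta}$, and that this order is optimal. For globally coupled tent maps with almost every slope, we prove that the global attractor has radius $\exp\big(-(c+o(1))/(\delta^2\log(1/\delta))\big)$, with an explicit constant $c$.

## 1. Introduction

### Setting

Let $B_s\subset B_w$ be normed spaces of signed measures, with $\|\cdot\|_w\le\|\cdot\|_s$ and with total mass continuous on $B_w$. Assume that the set $P_w$ of probability measures in $B_w$ is bounded and that $P_s=P_w\cap B_s$ is nonempty. Let $V$ be the zero-mass subspace of $B_s$.

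Given Markov operators $L_{\delta,\mu}$, for $\mu\in P_w$ and small $\delta\ge0$, with $L_{0,\mu}=L_0$, put $\mathcal L_\delta\mu=L_{\delta,\mu}\mu$. We assume that there are $A>0$, $\lambda<1$ and $a_n\to0$ such that:

* **(H1)** Every product $Q$ of $n$ operators $L_{\delta,\mu_i}$ satisfies $\|Qf\|_w\le A\|f\|_w$ and $\|Qf\|_s\le A\lambda^n\|f\|_s+A\|f\|_w$.
* **(H2)** $\|L_{\delta,\mu}-L_{\delta,\nu}\|_{s\to w}\le A\delta\|\mu-\nu\|_w$ and $\|L_{\delta,\mu}-L_0\|_{s\to w}\le A\delta$.
* **(H3)** $\|L_0^nf\|_w\le a_n\|f\|_s$ for $f\in V$.

### Known results

Galatolo [G, Theorem 6] proves exponential convergence to a fixed point $\mu_\delta$ for small $\delta$. His hypotheses imply (H1)–(H3). They also require a third space $B_{ss}\subset B_s$ in which the $\mu_\delta$ are bounded, with
$$\|L_{\delta,\mu}-L_{\delta,\nu}\|_{ss\to s}\le A\delta\|\mu-\nu\|_w .$$
Related results cover smooth expanding, Anosov, intermittent and noisy maps [ST, BLS, BK, TT], and stability at strong coupling [BL, CGT]. They do not cover invariant densities whose jumps are moved by the coupling. Under (H1)–(H3) alone, the standard perturbation argument, as in [KL], confines orbits only to a set of diameter $O(\delta\log(1/\delta))$.

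The basic example with moving jumps is the globally coupled tent map. Heuristic and numerical work predicts mean-field fluctuations of size $e^{-c/\delta^2}$ for typical slopes [EP] and $e^{-c/\delta}$ for special ones [NK]. Keller [K], making rigorous a result of Chawanya and Morita [CM], showed that fluctuations are absent when the critical orbit lands on a fixed point. This covers countably many slopes. Bardet, Keller and Zweimüller [BKZ] wrote that a rigorous treatment explaining the observed effects "does not seem to be in sight". I know of no rigorous determination of either scale.

### New results

**Theorem 1.** Assume (H1)–(H3). The following hold for all small $\delta>0$, with constants independent of $\delta$.

(a) If $\nu,\nu'\in P_s$ have strong norm at most $R$, then
$$\|\mathcal L_\delta^n\nu-\mathcal L_\delta^n\nu'\|_w\le C_Re^{-c\sqrt n}+Ce^{-c/\delta}.$$

(b) Let $\mu_\delta\in P_s$ be fixed points, and put $g_\nu=(L_{\delta,\nu}-L_{\delta,\mu_\delta})\mu_\delta$. Suppose that
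$$\inf_{h\in B_s}\big(\|g_\nu-h\|_w+t\|h\|_s\big)\le\delta\,\omega(t)\|\nu-\mu_\delta\|_w\qquad(0<t\le1,\ \nu\in P_s),$$
where $\omega$ is nondecreasing and $\int_0^1\omega(t)\,dt/t<\infty$. Then
$$\|\mathcal L_\delta^n\nu-\mu_\delta\|_w\le b_n\|\nu-\mu_\delta\|_s\quad(\nu\in P_s),\qquad \sum_n b_n<\infty .$$
If $\omega(t)=O(t^\alpha)$ with $\alpha>0$, then $b_n$ decays exponentially. If $\|g_\nu\|_s\le C\delta\|\nu-\mu_\delta\|_w$, the exponential bound also holds in the strong norm.

Galatolo's hypotheses imply the last condition, so (b) contains his theorem.

Now let $T(x)=1-a|x|$ with $\sqrt2<a<2$, acting on $X=[-b,b]$, where $1<b<1/(a-1)$. Let $\rho$ be its invariant probability density and let $P_u$ be the transfer operator of $T+u$. For a Lipschitz function $\varphi:\mathbb R\to\mathbb R$, set
$$\mathcal L_\delta f=P_{u(f)}f,\qquad u(f)=\delta\int\varphi\,(f-\rho).\tag{1}$$
We take $\delta>0$; the other sign corresponds to $-\varphi$. Kaneko's model $x\mapsto(1-K)F(x)+K\int F\,d\mu$, with $F=1-a_0|x|$, becomes (1) after a dilation, with $a=(1-K)a_0$, $\varphi=-|x|$ and $\delta=Ka_0$.

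System (1) satisfies (H1)–(H3) with $B_s=BV$ and $B_w=L^1$. Its *global attractor* $\mathcal A_\delta$ is the union of all two-sided orbits that are bounded in $BV$. We study
$$D(\delta):=\sup_{f\in\mathcal A_\delta}\|f-\rho\|_1=\lim_{n\to\infty}\ \sup_{\operatorname{Var}f\le R}\|\mathcal L_\delta^nf-\rho\|_1 .\tag{2}$$
Here $f$ ranges over probability densities, and the equality holds for all large $R$ (see §3.1). Uniform convergence to equilibrium means $D(\delta)=0$.

Put $c_n=T^n(0)$. When $c_n\ne0$ for all $n\ge1$, define
$$s_0=\frac{\rho(0+)+\rho(0-)}a,\qquad s_j=\frac{s_0}{(T^j)'(1)},\qquad r_k=\sum_{j\ge0}s_j\varphi(c_{j+k}).$$

**Theorem 2.** Let $a^3=a^2+2$ and $\varphi(x)=x$. Then $r:=r_4>0$ and
$$\lim_{\delta\downarrow0}\ \delta\log\frac1{D(\delta)}=\frac{\log a}{r}.$$
Hence the term $e^{-c/\delta}$ in Theorem 1(a) is optimal up to the value of $c$.

For typical slopes, define
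$$\gamma(k)=\operatorname{Cov}_\rho(\varphi,\varphi\circ T^{|k|}),\qquad w(\theta)=\sum_{k\in\mathbb Z}\gamma(k)e^{ik\theta},\qquad\sigma^2=\max_\theta\Big|\sum_{j\ge0}s_je^{-ij\theta}\Big|^2w(\theta).$$

**Theorem 3.** Fix $\varphi$. For Lebesgue-almost every $a\in(\sqrt2,2)$ such that $\varphi$ is nonconstant on $[1-a,1]$, we have $\sigma>0$ and
$$\boxed{\ \lim_{\delta\downarrow0}\ \delta^2\log\frac1\delta\cdot\log\frac1{D(\delta)}=\frac{\log a}{2\sigma^2}.\ }$$

So for almost every slope, uniform convergence to equilibrium fails at every small coupling. For the attractor, the predicted exponent $2$ is correct, but there is a logarithmic correction. The upper bounds apply to every orbit in $BV$. The lower bounds concern the attractor: I do not claim that a typical orbit keeps returning to this amplitude.

The mechanism is as follows. At amplitude $a^{-N}$, the mean field nearly obeys a linear recursion with characteristic polynomial $1-\delta H_N$, where
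$$H_N(z)=\sum_{k=1}^Nr_kz^k .$$
The size of the attractor is set by the degree $N$ at which this recursion becomes unstable. For typical $a$, the polynomial $H_N$ behaves like a random polynomial, with maximum $\sigma\sqrt{N\log N}$ on the unit circle, as in [SZ, H]. The role of the jumps of $\rho$ was identified in [EP]. The series $H_\infty$ is a susceptibility function in the sense of [B].

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

The first lemma is standard; compare [G, Proposition 9].

**Lemma 4.** Suppose $L_0$ satisfies (H1) and (H3). Let $\mathcal F$ be a family of Markov operators whose products satisfy (H1), with $\|L-L_0\|_{s\to w}\le\epsilon$ for all $L\in\mathcal F$. If $\epsilon$ is small, there is $\kappa\in(0,1)$ such that every product $Q$ of $n$ members of $\mathcal F$ satisfies $\|Qf\|_s\le C\kappa^n\|f\|_s$ on $V$.

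*Proof.* For a product $Q_m$ of length $m$, telescoping gives $\|Q_m-L_0^m\|_{s\to w}\le Cm\epsilon$. So a product of length $2m$ has norm at most $2A^2\lambda^m+A(a_m+Cm\epsilon)$ on $V$. Choose $m$, and then $\epsilon$, to make this at most $1/2$. ∎

Let $\nu_n,\nu_n'$ be two orbits. Put $d_n=\|\nu_n-\nu_n'\|_w$, $L_j=L_{\delta,\nu_j}$ and $g_j=(L_{\delta,\nu_j}-L_{\delta,\nu_j'})\nu_j'\in V$. Then
$$\nu_n-\nu_n'=L_{\delta,\nu_{n-1}}\cdots L_{\delta,\nu_0}(\nu_0-\nu_0')+\sum_{k=1}^nL_{n-1}\cdots L_{n-k+1}\,g_{n-k}.\tag{3}$$

**(a)** By (H1), after a time depending only on $R$, both orbits have strong norm at most $C$. Restart time there. Then $\|g_j\|_s\le C$ and $\|g_j\|_w\le C\delta d_j$. In (3), use the weak bound for $k\le N$ and Lemma 4 for the other terms:
$$d_n\le C_1\delta N\max_{n-N\le j<n}d_j+C\kappa^N\qquad(n\ge N).$$
If $C_1\delta N\le1/2$, induction gives $d_n\le C2^{-\lfloor n/N\rfloor}+2C\kappa^N$. Take $N=\lfloor\min(\sqrt n,1/(2C_1\delta))\rfloor$.

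**(b)** Fix $\pi\in P_s$. For $g\in V$ and $h\in B_s$, the mass $m$ of $h$ satisfies $|m|\le C\|g-h\|_w$. Apply Lemma 4 to $h-m\pi$ and (H1) to $g-h+m\pi$. For any product $Q$ of length $k$, this gives
$$\|Qg\|_w\le C(\|g-h\|_w+\kappa^k\|h\|_s).$$
So (3) with $\nu_n'=\mu_\delta$ yields
$$d_n\le C\kappa^n\|\nu-\mu_\delta\|_s+C\delta\sum_{k=1}^n\omega(\kappa^{k-1})d_{n-k}.$$
The Dini condition says that $\sum_k\omega(\kappa^k)<\infty$. For small $\delta$, the convolution kernel therefore has $\ell^1$ norm at most $1/2$, and the Neumann series gives $(b_n)\in\ell^1$.

If $\omega(t)=O(t^\alpha)$, the same argument works in $\ell^1$ with weight $e^{cn}$ for small $c>0$. If $\|g_j\|_s\le C\delta d_j$, we may take $\omega(t)=Ct$. Inserting the resulting exponential bound on $d_j$ into (3) and using Lemma 4 gives the strong estimate. ∎

## 3. Tent maps: reduction to a polynomial

### 3.1 Preliminaries

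Extend functions on $X$ by zero, and let $\operatorname{Var}$ denote variation on $\mathbb R$. We use the following classical facts [ITN, HK]. The map $T$ has a unique invariant probability density $\rho$. It lies in $BV$ and has support $[1-a,1]$. The powers of $P_0$ decay exponentially on mean-zero functions in $BV$. (All points of $X$ enter $[1-a,1]$ in bounded time.)

Write $\mathbf d_x$ for the Dirac mass at $x$. Differentiating the formula for $P_0f$ gives
$$(P_0f)'=T_*\big(\mathbf 1_{x\ne0}\,f'/T'\big)-a^{-1}\big(f(0+)+f(0-)\big)\mathbf d_1.\tag{4}$$
In particular, $\operatorname{Var}P_uf\le(2/a)\operatorname{Var}f$.

For small $u,u'$, the map $(T+u')\circ(T+u)$ has slopes $\pm a^2$ and three uniformly separated turning points. At each of them, $|f(x+)|+|f(x-)|$ is at most the variation of $f$ on a small fixed neighbourhood plus $C\|f\|_1$. The analogue of (4) then gives
$$\operatorname{Var}P_{u'}P_uf\le2a^{-2}\operatorname{Var}f+C\|f\|_1 .$$
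Also $\|(P_u-P_{u'})f\|_1\le C|u-u'|\operatorname{Var}f$. So (H1)–(H3) hold, and Lemma 4 applies to $\{P_u:|u|\le u_*\}$ for some $u_*>0$.

Suppose $f_j$ is bounded in $BV$ and $n_j\to\infty$. By Helly's theorem and a diagonal argument, a subsequence of $(\mathcal L_\delta^{n_j+n}f_j)_n$ converges termwise in $L^1$ to a bounded two-sided orbit. Thus **$\mathcal A_\delta$ attracts $BV$-bounded sets uniformly in $L^1$**. It is invariant, and bounded in $BV$ by (H1). This proves the equality in (2).

For the rest of §3, assume that
$$|c_n|\ge cn^{-2}\qquad(n\ge1).\tag{5}$$
Iterating (4) with $f=\rho$ gives $\rho'=-\sum_{j\ge0}s_j\mathbf d_{c_{j+1}}$. Since $\rho$ is nonzero and compactly supported, $s_0>0$ and $\sum_js_j=0$. Moreover,
$$P_u\rho-\rho=\sum_{j\ge0}s_j\chi_{j,u},\tag{6}$$
where $\chi_{j,u}$ is $\operatorname{sgn}u$ times the indicator of the interval between $c_{j+1}$ and $c_{j+1}+u$.

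For a sequence $(u_j)_{j<n}$ bounded by $u_*$, define
$$f_n[u]=\lim_{M\to\infty}P_{u_{n-1}}\cdots P_{u_{n-M}}\rho=\rho+\sum_{k\ge1}P_{u_{n-1}}\cdots P_{u_{n-k+1}}(P_{u_{n-k}}\rho-\rho).\tag{7}$$
The $k$-th term has variation at most $C\kappa^k$ and $L^1$ norm at most $C|u_{n-k}|$. By Lemma 4, every bounded two-sided orbit satisfies $f_n=f_n[u]$ with $u_j=u(f_j)$.

Let $U=\sup_{f\in\mathcal A_\delta}|u(f)|$. Then $U\le C\delta D(\delta)\le C\delta$, and (7) gives $D(\delta)\le C\sum_k\min(U,\kappa^k)$. If $U>0$, the last sum is $O(U\log(1/U))$. So, provided $U>0$,
$$\log(1/D(\delta))\sim\log(1/U)\qquad(\delta\to0).\tag{8}$$

### 3.2 Two estimates

**Lemma 5.** There are $M,N_0$ with the following property. If $N\ge N_0$ and $|u_j|\le\eta:=a^{-N}$ for all $j<n$, then
$$\Big|\int\varphi\,(f_n[u]-\rho)-\sum_{k=1}^Nr_ku_{n-k}\Big|\le C\sum_{|k-N|\le M\log N}|u_{n-k}|+N^{-4}\eta .$$

*Proof.* Let $A_k$ be the integral of $\varphi$ against the $k$-th term of (7). Both $A_k$ and $r_ku_{n-k}$ are $O(|u_{n-k}|)$. This handles $|k-N|\le M\log N$.

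Since $T$ is $a$-Lipschitz, after $l$ perturbed steps the support of $\chi_{j,u}$ lies within $C\eta a^l$ of $c_{j+1+l}$. By (6),
$$|A_k-r_ku_{n-k}|\le C\eta^2a^k .$$
The sum of these errors over $k<N-M\log N$ is at most $C\eta N^{-M\log a}$.

For the large values of $k$, put $m=N-\lceil3\log_aN\rceil$, so that $\eta a^m\le N^{-3}$. For $j\le N$, (5) shows that the support of $\chi_{j,u}$ avoids $0$ during the first $m$ steps. The image of $\chi_{j,u}$ after these steps is then $\pm a^{-m}$ times the indicator of an interval, and has variation at most $2a^{-m}$. The terms with $j>N$ contribute variation at most $C\sum_{j>N}|s_j|\le Ca^{-N}$.

So after $m$ steps, the mean-zero function (6) has variation at most $Ca^{-m}\le CN^3\eta$. Lemma 4 gives
$$\sum_{k>N+M\log N}|A_k|\le C\kappa^{M\log N}N^3\eta .$$
Take $M$ and $N_0$ large. ∎

Call an integer $N$ *admissible* for $\delta$ if $N_0\le N\le\delta^{-3}$ and
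$$\min_{|z|=1}|1-\delta H_N(z)|\ge\Delta:=\max(\delta^{1/2},1/N).$$
We may assume $N_0\ge14$ and $M\log N<N$ for $N\geq N_0$.

**Lemma 6.** Let $\delta$ be small, $N$ admissible, and $(u_n)_{n\in\mathbb Z}$ bounded by $\eta=a^{-N}$. Suppose that for each $n$, either
$$u_n=\delta\int\varphi\,(f_n[u]-\rho)\qquad\text{or}\qquad u_n=\delta\sum_{k=1}^Nr_ku_{n-k}.$$
Then $\sup_n|u_n|\le\eta/4$.

*Proof.* By Lemma 5, for every $n$,
$$\Big|u_n-\delta\sum_{k=1}^Nr_ku_{n-k}\Big|\le\sum_{k=1}^{2N}q_k|u_{n-k}|+N^{-4}\eta,$$
where $q_k\ge0$ and $\sum q_k\le C\delta\log N\le\Delta/4$.

Fix $n_1$. Put $\zeta=1/(8N^3)$, $e_n=e^{-\zeta|n-n_1|}$ and $v_n=e_nu_n$. For $k\le2N$ we have $|e_n/e_{n-k}-1|\le2\zeta k\le1$. Since $\delta|r_k|\le1$,
$$\Big|v_n-\delta\sum_{k=1}^Nr_kv_{n-k}\Big|\le\sum_{k=1}^N2\zeta k|v_{n-k}|+2\sum_{k=1}^{2N}q_k|v_{n-k}|+N^{-4}\eta e_n .$$
Now $\sum_{k\le N}2\zeta k\le1/(4N)\le\Delta/4$, and $\|e\|_2^2=\coth\zeta\le9N^3$. Plancherel's theorem gives
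$$\Delta\|v\|_2\le\tfrac34\Delta\|v\|_2+3N^{-5/2}\eta .$$
Hence $|u_{n_1}|\le\|v\|_2\le12N^{-3/2}\eta\le\eta/4$. ∎

### 3.3 The criterion

**Proposition 7.** Fix $\epsilon>0$ and let $\delta$ be small.

(i) If $N'\le\delta^{-3}$ and $\delta\max_{|z|=1}|H_N|\le1-\epsilon$ for all $N\le N'$, then $U\le a^{-N'}$.

(ii) If $N$ is admissible and $\delta H_N(z_0)=1$ for some $|z_0|<1$, then $U\ge a^{-N}$.

*Proof.* (i) Let $N_1=\lceil\max(N_0,1/\epsilon)\rceil$. For small $\delta$ we have $U\le C\delta\le a^{-N_1}$, and every $N\in[N_1,N']$ is admissible. For such $N$, Lemma 6 applied to two-sided orbits shows that $U\le a^{-N}$ implies $U\le a^{-N-1}$. Conclude by induction.

(ii) Suppose that $U<\eta=a^{-N}$. For $t\in[0,\eta/2]$, prescribe the past
$$u^t_n=t\operatorname{Re}z_0^{-n-1}\qquad(n<0).$$
It is bounded by $t$, satisfies $u^t_{-1}=t$, and solves the linear recursion of Lemma 6. Let $f^t=f_0[u^t]$, and put $u_n^t=u(\mathcal L_\delta^nf^t)$ for $n\ge0$. Then $\mathcal L_\delta^nf^t=f_n[u^t]$. By (7), the densities $f^t$ are bounded in $BV$ and depend continuously on $t$ in $L^1$. So each $u^t_n$ is continuous in $t$.

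The set $E=\{t:\sup_n|u^t_n|\le\eta\}$ is closed and contains $0$. For $t\in E$, Lemma 6 gives $\sup_n|u_n^t|\le\eta/4$. In particular, $\eta/2\notin E$.

By uniform attraction and $U<\eta$, there is $n_1$ such that $|u^t_n|<\eta$ for all $n\ge n_1$ and all $t$. Membership in $E$ therefore depends only on the finitely many conditions with $0\le n<n_1$, and these hold strictly on $E$. So $E$ is also open in $[0,\eta/2]$. This contradicts connectedness. ∎

## 4. Proof of Theorem 2

The points $p=(1+a)/(1+a^2)$ and $q=(1-a)/(1+a^2)$ form a 2-cycle. The equation $a^3=a^2+2$ gives $c_3=q$, so (5) holds.

We have $s_{2j}=s_0(-a^{-2})^j$. So the $s_j$ with even index sum to $s_0a^2/(1+a^2)$, and those with odd index sum to its negative. Therefore
$$r_k=(-1)^kr\quad(k\ge3),\qquad r=\frac{s_0a^2(p-q)}{1+a^2}>0 .$$
It follows that $H_N(-z)=r\sum_{k=1}^Nz^k+O(1)$ for $|z|\le1$.

Fix $\epsilon\in(0,1/2)$. Proposition 7(i) gives $U\le a^{-(1-\epsilon)/(r\delta)}$ for small $\delta$.

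Now take $N=\lceil(1+\epsilon)/(r\delta)\rceil$. The real polynomial $1-\delta H_N(-z)$ equals $1$ at $z=0$ and $-\epsilon+o(1)$ at $z=1$. So it has a zero in $(0,1)$.

To check admissibility, write $z=e^{iy/N}$ with $|y|\le\pi N$. For $|y|\ge4\pi$ we have $|\sum_{k=1}^N z^k|\le\pi N/|y|\le N/4$, so $|\delta H_N(-z)|\le1/2$. For $|y|\le4\pi$, uniformly,
$$1-\delta H_N(-z)\longrightarrow1-(1+\epsilon)\frac{e^{iy}-1}{iy}.$$
The limit is real only for $y\in2\pi\mathbb Z$, where it equals $-\epsilon$ or $1$. So it has no zero, and $N$ is admissible for small $\delta$. Proposition 7(ii) gives $U\ge a^{-N}$. Use (8) and let $\epsilon\to0$. ∎

## 5. The polynomials $H_N$ for typical slopes

Put $\Lambda_n=\sigma\sqrt{n\log n}$.

**Proposition 8.** For almost every $a$ as in Theorem 3, condition (5) holds, $\sigma>0$, and:

* **(P1)** $\max_{|z|=1}|H_n|\le(1+o(1))\Lambda_n$.

Moreover, for every rational $\epsilon\in(0,10^{-4}]$, with $N_j=\lfloor(1+\epsilon)^j\rfloor$:

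* **(P2)** $\max_{|z|=1}\operatorname{Re}H_{N_j}\ge(1-o(1))\Lambda_{N_j}$.
* **(P3)** For all large $j$ and every real $v\ge(1-\epsilon)\Lambda_{N_j}$, some $n\in\{N_j,N_{j+1}\}$ satisfies $\min_{|z|=1}|H_n-v|\ge s_0N_j^{0.48}$.

It suffices to work in a small compact interval $J$ of slopes, on which $\varphi|_{[1-a,1]}$ is nonconstant and one interval $X$ serves for all $a$. Let $a_-=\min J$. In this section, the subscripts $a$ and $\alpha$ indicate the slope of the uncoupled map.

The map $T_{a'}$ is $T_a$ followed by a dilation about $1$. Their transfer operators therefore differ by $O(|a-a'|)$ from $BV$ to $L^1$. By Lemma 4, mixing holds with constants $C,\kappa$ uniform on $J$. Consequently $\|\rho_a-\rho_{a'}\|_1\le Cn|a-a'|+C\kappa^n$ for every $n$. So $\gamma_a(k)$ is continuous in $a$, with $|\gamma_a(k)|\le C\kappa^{|k|}$ and $\gamma_a(0)\ge c$.

For slopes with nonperiodic critical point, put
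$$S_a(\theta)=\sum_{j\ge0}\frac{e^{-ij\theta}}{(T_a^j)'(1)},\qquad F_a=|S_a|^2w_a,\qquad\tau_a^2=\max F_a .$$
Then $\sigma=s_0\tau_a$. The functions $F_a$ are nonnegative, even and uniformly Lipschitz.

We also have $\tau_a\ge c$. Otherwise, a subsequential limit would give real-analytic functions $S,w$ with $|S|^2w\equiv0$, although both have nonzero mean.

### 5.1 Parameter cylinders

An *$n$-cylinder* is a component of the interior of $J$ with the zeros of $c_1(a),\dots,c_{n-1}(a)$ removed. On it, $c_n$ is a polynomial of degree $n-1$. In particular, only countably many slopes have a periodic critical point. Estimates of the following kind go back to [BM].

**Lemma 9.** For $n\ge5$, on each $n$-cylinder $I$ we have $|c_n'|\asymp a^n$, $|c_n''|\le Cna^n$ and $|I|\le Ca^{-n}$. The set $\{a\in J:|c_n(a)|\le t\}$ has measure at most $Ct$. So does the union of the $n$-cylinders with $|c_n(I)|\le t$.

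*Proof.* Differentiating $c_{n+1}=1-a|c_n|$ gives the upper bounds on the derivatives. It also shows that $y_n=|c_n'|-1/(a-1)$ satisfies $y_{n+1}\ge ay_n$.

If $a\ge1.6$, then $|c_3'|=2a-1$ and $y_3\ge1/2$. If $a\le1.6$, then $c_3>0$ and $c_4=(a-1)^2(a+1)>0$. In that case $|c_5'|\ge a(3a+1)(a-1)>3$, so $y_5\ge1/2$. This proves $|c_n'|\asymp a^n$. Hence $|I|\le Ca_-^{-n}$, so $a^n$ varies on $I$ by a bounded factor, and $|I|\le Ca^{-n}$.

Let $Z_n=\sum_I(\inf I)^{-n}$, summed over $n$-cylinders. Each $I$ contains at most four $(n+2)$-cylinders. If $|c_n(I)|\le1/4$, it contains at most two, because a zero of $c_n$ then forces $c_{n+1}\ge1/2$ on $I$. If $|c_n(I)|>1/4$, then $(\inf I)^{-n}\le C|I|$. Thus
$$Z_{n+2}\le2a_-^{-2}Z_n+C,$$
and $Z_n$ is bounded. Each of the two sets in the statement meets $I$ in measure at most $Ct(\inf I)^{-n}$. Sum over $I$. ∎

By Borel–Cantelli, (5) holds for almost every $a$.

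### 5.2 Gaussian approximation

Call a quantity *negligible* if it is $O(N^{-p})$ for every $p$. We use Zaitsev's theorem [Z, Theorem 1.1] in its coupling form:

> Let $\xi_j$ be independent centred vectors in $\mathbb R^d$ with $|\xi_j|\le B$, and let $x>0$. Then $\sum\xi_j$ can be coupled with a centred Gaussian vector $Z$ of the same covariance so that $\mathbb P(|\sum\xi_j-Z|>x)\le C_d\exp(-x/(C_dB))$.

Put $n_0=\lfloor N^{1/4}\rfloor$, $m=\lfloor N^{1/5}\rfloor$ and $g=\lceil\log^2N\rceil$. Call an $n$-cylinder $I$ *short* if $|c_n(I)|\le\kappa^{g/2}$. By Lemma 9, the union of the short cylinders with $n_0\le n\le3N$ has measure at most $CN\kappa^{g/2}$.

Call an $n_0$-cylinder *good* if this union occupies at most a fraction $\kappa^{g/4}$ of it. The other $n_0$-cylinders have negligible total measure.

Fix a good cylinder $I$ and a slope $\alpha\in I$ with nonperiodic critical point. Let $a$ be uniformly distributed on $I$, and put
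$$X_k=\varphi(c_k(a))-\int\varphi\rho_\alpha .$$
All estimates below are uniform in $I$ and $\alpha$.

**Lemma 10.** Fix $0<\beta\le1/10$ and $d\le4$. Let $t_1,\dots,t_{2N}\in\mathbb R^d$ satisfy $|t_k|\le C$. Let $\Gamma$ be a covariance matrix with
$$\Gamma=\sum_{k,l}\gamma_\alpha(k-l)\,t_kt_l^{\mathsf T}+O(N^{1-\beta}).$$
Then $\sum t_kX_k$ can be coupled with $Z\sim\mathcal N(0,\Gamma)$ so that their distance is at most $N^{1/2-\beta/3}$, except with negligible probability.

*Proof.* We use blocks and successive couplings, as in [BP]. For a scalar invariance principle in parameter space, see [S].

*Step 1: separated blocks are nearly independent.* Let $B_1,B_2,\dots\subset[n_0+g,2N]$ be integer intervals of length at most $m$, with $\min B_{j+1}-\max B_j\ge2g$. We claim that there are independent points $x_j$ with density $\rho_\alpha$ such that, except with negligible probability, all the differences
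$$c_k(a)-T_\alpha^{k-\min B_j}x_j\qquad(k\in B_j)$$
are negligible.

Put $n_j=\min B_j-g$ and $n_j'=\max B_j+g\le n_{j+1}$. Condition on an $n_j$-cylinder that is not short. By Lemma 9, the law of $c_{n_j}$ is negligibly close in total variation to the uniform law on an interval of length at least $\kappa^{g/2}$. The density of that uniform law has variation at most $2\kappa^{-g/2}$. So the law of $T_\alpha^g(c_{n_j})$ is negligibly close in total variation to $\rho_\alpha\,dx$.

For $k\in B_j$,
$$|c_k-T_\alpha^{k-n_j}(c_{n_j})|\le C2^{g+m}|I|,$$
which is negligible. Also, by Lemma 9, $c_k$ varies by at most $Ca_-^{-g}$ on each $n_j'$-cylinder. Let $W_j$ be the value of $(c_k)_{k\in B_j}$ at the midpoint of the $n_j'$-cylinder containing $a$. Conditionally on the $n_j$-cylinder, we can therefore couple $W_j$ with a point $x_j$ of density $\rho_\alpha$, with the required accuracy. On short cylinders, use the independent coupling.

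Draw $x_j$ from this coupling, given $W_j$ and the $n_j$-cylinder, using fresh randomness. The earlier points $x_i$ depend only on the $n_j$-cylinder and on earlier auxiliary randomness. So $x_j$ is independent of them. Since $I$ is good, the claim follows.

*Step 2: summing the blocks.* The indices below $n_0+g$ contribute $O(N^{1/4})$. Split the remaining indices into alternating blocks of lengths $m$ and $2g$, and apply Step 1 to each of the two families.

By Hoeffding's inequality, the $O(N^{4/5})$ blocks of length $2g$ contribute at most $N^{0.41}$, except with negligible probability. By Zaitsev's theorem, the sum over the blocks of length $m$ is within $N^{0.41}$ of a centred Gaussian vector, again except with negligible probability.

Let $\Gamma'$ be the covariance of that vector. Exponential decay of $\gamma_\alpha$ gives
$$\|\Gamma'-\Gamma\|\le C(n_0+gN/m+N^{1-\beta})\le CN^{1-\beta}.$$
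Couple the two Gaussians as $\Gamma'^{1/2}G$ and $\Gamma^{1/2}G$, with $G$ standard. We have $\|\Gamma'^{1/2}-\Gamma^{1/2}\|\le\|\Gamma'-\Gamma\|^{1/2}$, and $|G|\le\log N$ except with negligible probability. Adding the errors proves the lemma. ∎

### 5.3 Proof of Proposition 8

Write $S,w,F,\tau$ for the objects at the slope $\alpha$, and set
$$Y_n(\theta)=S(\theta)\sum_{k=1}^ne^{ik\theta}X_k,\qquad\tilde\Lambda_n=\tau\sqrt{n\log n}.$$
Since $\sum s_j=0$, we have $r_k=\sum_js_jX_{j+k}$. Shifting the summation index in $H_n$ costs $O(\sum_jj|s_j|)$. Also $S_a-S_\alpha$ is negligible, because the signs of $c_1,\dots,c_{n_0-1}$ are constant on $I$. Hence, for $n\le2N$,
$$H_n(e^{i\theta})/s_0=Y_n(\theta)+O(1),\qquad\tau_a=(1+o(1))\tau .$$

It therefore suffices to prove the corresponding statements for $Y_n$, with any fixed relative tolerance and with failure probability $O(N^{-c})$. Borel–Cantelli along $N=2^j$ or $N=N_j$ then finishes the proof. By conjugation symmetry, we only need $\theta\in[0,\pi]$.

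**Covariances.** Define $Y_n^*$ like $Y_n$, with $(X_k)$ replaced by a centred stationary Gaussian sequence of covariance $\gamma_\alpha$. By Lemma 10 with $\beta=1/10$, any one or two values of $Y$ can be coupled to the corresponding values of $Y^*$ within $N^{0.47}$, except with negligible probability. For $n\le n'$, direct summation gives
$$\mathbb E\,Y_n^*(\theta)\overline{Y_{n'}^*(\theta')}=S(\theta)\overline{S(\theta')}\,w(\theta')\sum_{k=1}^ne^{ik(\theta-\theta')}+O(1).\tag{9}$$
In particular, $\mathbb E|Y_n^*(\theta)|^2=nF(\theta)+O(1)$. Let $\Theta=[N^{-0.9},\pi-N^{-0.9}]$. Replacing $\theta'$ by $-\theta'$ in (9) gives
$$\mathbb E\,Y_n^*(\theta)Y_{n'}^*(\theta')=O(N^{0.9})\qquad(\theta,\theta'\in\Theta).\tag{10}$$

**Continuity.** Except with negligible probability,
$$\Big|\sum_{n<k\le n'}e^{ik\theta}X_k\Big|\le\sqrt{n'-n}\,\log N+\sqrt N\qquad\text{for all }\theta\text{ and all }0\le n<n'\le2N .$$
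To see this, apply Lemma 10 and the Gaussian tail bound on a grid of mesh $N^{-2}$. Between grid points, the sum changes by $O(1)$. On this event, Bernstein's inequality for trigonometric polynomials gives
$$|Y_n|\le C\sqrt N\log N,\qquad|\partial_\theta Y_n|\le CN^{3/2}\log N.\tag{11}$$
Also $|Y_n-Y_{n'}|\le C\sqrt N$ whenever $|n-n'|\le N/\log^2N$.

**Proof of (P1).** A centred planar Gaussian vector whose covariance has largest eigenvalue $\lambda_{\max}$ exceeds $y$ in modulus with probability at most $e^{-y^2/(2\lambda_{\max})}$. Fix $x>0$ and $q\in\{1/2,1\}$. By (9) and (10), for $N\le n\le2N$,
$$\mathbb P(|Y_n(\theta)|\ge x\tilde\Lambda_n)\le\begin{cases}N^{-x^2/q+o(1)}&\text{if }\theta\in\Theta\text{ and }F(\theta)\le q\tau^2,\\ N^{-x^2/2+o(1)}&\text{for every }\theta.\end{cases}$$
By the continuity bounds, at a cost of $O(\sqrt N)=o(\tilde\Lambda_N)$ we may restrict $n$ to $O(\log^2N)$ values and $\theta$ to a net of mesh $1/(N\log N)$. So the probability that $|Y_n(\theta)|\ge x\tilde\Lambda_n$ for some $n\in[N,2N]$, and some $\theta$ with $F(\theta)\le q\tau^2$ or $\theta\notin\Theta$, is at most
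$$N^{1-x^2/q+o(1)}+N^{0.1-x^2/2+o(1)}.\tag{12}$$
Taking $q=1$ and any $x>1$ proves (P1).

**Proof of (P2).** Fix $\beta\in(0,1/10]$. There is an interval of length $c_\beta>0$ inside $[c_\beta,\pi-c_\beta]$ on which $F\ge(1-\beta)\tau^2$. Choose $\asymp N^{1-\beta}$ points in it, spaced $N^{\beta-1}$ apart. For two distinct such points, (9) shows that $(\operatorname{Re}Y_N^*(\theta),\operatorname{Re}Y_N^*(\theta'))$ has covariance
$$\tfrac N2\operatorname{diag}(F(\theta),F(\theta'))+O(N^{1-\beta}).$$

Let $y=(1-2\beta)\tilde\Lambda_N$ and $E_\theta=\{\operatorname{Re}Y_N(\theta)\ge y\}$. Let $p_\theta$ be the probability that $\mathcal N(0,NF(\theta)/2)$ exceeds $y$. Since $(1-2\beta)^2/(1-\beta)<1-2\beta$, we have $p_\theta\ge N^{-1+2\beta}$ for large $N$. Thus $\sum p_\theta\ge cN^\beta$.

Moving $y$ by $N^{1/2-\beta/3}$ changes $p_\theta$ by a factor $1+O(N^{-\beta/4})$. Lemma 10 with diagonal $\Gamma$ therefore gives
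$$\mathbb P(E_\theta)=(1+O(N^{-\beta/4}))p_\theta,\qquad\mathbb P(E_\theta\cap E_{\theta'})=(1+O(N^{-\beta/4}))p_\theta p_{\theta'} .$$
By Chebyshev's inequality, the probability that no $E_\theta$ occurs is $O(N^{-\beta/4})$. Since $\beta$ is arbitrary, (P2) follows.

**Proof of (P3).** Let $N=N_j$, $N'=N_{j+1}$ and $\ell=N^{0.48}$. If (P3) fails at a large $j$, there are $\theta,\theta'\in[0,\pi]$ and a real $v\ge(1-2\epsilon)\tilde\Lambda_N$ with
$$|Y_N(\theta)-v|\le2\ell,\qquad|Y_{N'}(\theta')-v|\le2\ell .$$
Apply (12) with $x=0.9$ and $q=1/2$. Outside an event of probability $O(N^{-0.3})$, both angles lie in $\Theta'=\{\theta\in\Theta:F(\theta)\ge\tau^2/2\}$.

By (11), after replacing $2\ell$ by $C\ell$, we may take $v$ in a fixed set of $N^{0.02+o(1)}$ values. Likewise, we may take the angles in a fixed maximal $(N^{-1.02}/\log N)$-separated subset of $\Theta'$.

For each triple $(v,\theta,\theta')$, it remains to bound the probability that $(Y_N^*(\theta),Y_{N'}^*(\theta'))$ lies in a ball of radius $C\ell$ about $(v,v)$. This ball has volume $O(N^{1.92})$ in $\mathbb C^2$. We use $(1-2\epsilon)^2/(1+\epsilon)\ge1-5\epsilon$.

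*Distant angles: $|\theta-\theta'|\ge N^{\epsilon-1}$.* By (9) and (10), the four eigenvalues of the real covariance matrix lie between $cN$ and $(1+\epsilon+o(1))N\tau^2/2$. So the density on the ball is at most $N^{-2-2(1-5\epsilon)+o(1)}$. There are at most $N^{2.06+o(1)}$ triples. Their total contribution is at most $N^{-0.02+10\epsilon+o(1)}$.

*Close angles: $|\theta-\theta'|<N^{\epsilon-1}$.* By (9), the Hermitian covariance matrix is
$$F(\theta)\begin{pmatrix}N&\xi\\ \bar\xi&N'\end{pmatrix}+o(N),\qquad|\xi|\le N .$$
Since $NN'-|\xi|^2\ge N(N'-N)\sim\epsilon N^2$, and by (10), all eigenvalues of the real covariance matrix are at least $c_\epsilon N$. The conditional density of the second complex coordinate, given the first, is therefore $O(1/N)$. On the ball, the density of the first coordinate is at most $N^{-1-(1-5\epsilon)+o(1)}$. There are at most $N^{1.06+\epsilon+o(1)}$ such triples. Their total contribution is at most $N^{-0.02+6\epsilon+o(1)}$.

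So the failure probability is $O(N^{-0.01})$. This proves (P3) and Proposition 8. ∎

## 6. Proof of Theorem 3

Fix $a$ as in Proposition 8. Put $v=1/\delta$, and define the real number $N_*$ by $\Lambda_{N_*}=v$. Then
$$N_*\sim\frac1{2\sigma^2\delta^2\log(1/\delta)} .$$
By (8), it suffices to show that $\log(1/U)\sim N_*\log a$. Fix a rational $\epsilon\in(0,10^{-4}]$.

**Upper bound.** By (P1), for small $\delta$ we have $\delta\max_{|z|=1}|H_N|\le1-\epsilon/3$ for all $N\le(1-\epsilon)N_*$. Proposition 7(i) gives $U\le a^{-(1-\epsilon)N_*}$.

**Lower bound.** Let $j$ be the least index with $(1-\epsilon/2)\Lambda_{N_j}\ge v$. For small $\delta$, minimality gives $v\ge(1-\epsilon)\Lambda_{N_j}$. Take $n\in\{N_j,N_{j+1}\}$ as in (P3). Then
$$v=(1-t)\Lambda_n\quad\text{with }\epsilon/2\le t\le2\epsilon,\qquad n\le(1-2\epsilon)^{-2}N_* .$$
On the unit circle, $|1-\delta H_n|\ge\delta s_0N_j^{0.48}=\delta^{0.04+o(1)}$. So $n$ is admissible.

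It remains to solve $H_n(z)=v$ in the open unit disc. By (P1) and (P2), there is $z_1$ with $|z_1|=1$ and $H_n(z_1)=(1+o(1))\Lambda_n$. Put
$$G(\zeta)=H_n(z_1e^{-\zeta/n})/\Lambda_n .$$
Then $G(0)=1+o(1)$. Since $H_n$ has degree at most $n$, (P1) and the maximum principle give $|G|\le3$ for $|\zeta|\le1$. Summation by parts gives
$$h:=-G'(0)=\frac1{\Lambda_n}\Big(H_n(z_1)-\frac1n\sum_{k<n}H_k(z_1)\Big).$$
By (P1), $\big|n^{-1}\sum_{k<n}H_k(z_1)\big|\le(2/3+o(1))\Lambda_n$. So $|h-1|\le3/4$ for small $\delta$. This implies $|h|\ge1/4$ and $\operatorname{Re}(1/h)\ge1/2$.

The disc with centre $t/h$ and radius $t/4$ lies in $\{\operatorname{Re}\zeta>0,\ |\zeta|\le5t\}$. On its boundary, $|t-h\zeta|\ge t/16$, while Cauchy's estimates give
$$|G(\zeta)-(1-t)-(t-h\zeta)|\le6|\zeta|^2+o(1)\le150t^2+o(1)<t/16 .$$
By Rouché's theorem, $G(\zeta)=1-t$ at some point of this disc. Then $z_0=z_1e^{-\zeta/n}$ satisfies $|z_0|<1$ and $\delta H_n(z_0)=1$. Proposition 7(ii) gives $U\ge a^{-n}$.

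We have shown that, for all small $\delta$,
$$(1-\epsilon)N_*\log a\le\log(1/U)\le(1-2\epsilon)^{-2}N_*\log a .$$
Letting $\epsilon\to0$ completes the proof. ∎
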